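\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}\newcommand{\si}{\sigma}\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}\newcommand{\lam}{\lambda}\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\eI}{\eps_{\Om+1}}\newcommand{\eII}{\eps_{\Om+2}}
\newcommand{\GT}{\mathrm{T}}\newcommand{\R}{\mathsf{R}}
\newcommand{\Suc}{\mathsf{S}}\newcommand{\N}{\mathsf{0}}
\newcommand{\lv}{\mathrm{lv}}\newcommand{\ari}{\mathrm{ar}}
\newcommand{\sz}{\mathrm{sz}}\newcommand{\tp}{\mathrm{tp}}
\newcommand{\rk}{\mathrm{rk}}\newcommand{\FV}{\mathrm{FV}}
\newcommand{\Low}{\mathrm{Low}}\newcommand{\Cl}{\mathrm{Cl}}
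\newcommand{\lex}{\mathrm{lex}}\newcommand{\mul}{\mathrm{mul}}
\newcommand{\M}{\mathcal{M}}\newcommand{\D}{\mathcal{D}}\newcommand{\HH}{\mathcal{H}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dg}{\langle\eta\rangle}
\newcommand{\HE}{\mathrm{HORPO}_=}

\begin{document}

\title[Order Type Classification of Higher Order Path Orderings]
{Order Type Classification of Higher Order Path Orderings for G\"odel's T}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilken and Weiermann conjectured that a termination ordering for G\"odel's T which generalizes the recursive path ordering has the Bachmann-Howard ordinal $\vt(\eI)$ as its order type. We prove this for the higher order recursive path ordering of Jouannaud and Rubio, for every precedence and every choice of statuses. The lower bound uses only a few axioms on the treatment of recursors. For the type preserving version with multiset status we determine the order type on each fragment $\GT_n$, $n\ge1$, beginning with the small Veblen ordinal. The core computability path ordering behaves differently. It has order type $\vt(\eI)$ already on the pure simply typed $\lam$-calculus, and order type $\vt(\eII)$ on T. The upper bounds come from an assignment of monotone functionals over the countable ordinals to terms and use no computability predicates.
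\end{abstract}

\maketitle

\section*{Introduction}

The ordinal analysis of term rewriting measures a termination method by the well-orderings on which it relies. A basic invariant of a termination ordering is its \emph{order type}, the least ordinal into which terms can be mapped so that every comparison becomes a descent. For first order terms this invariant has long been known. Over finite signatures the order types of the recursive path orderings with status approach the small Veblen ordinal $\vt(\Om^\om)$, see \cite{DO88,W92}. The same ordinal measures Kruskal's theorem \cite{RW93}, from which the well-foundedness of these orderings was first derived.

For higher order terms the natural test case is G\"odel's $\GT$. Extending Howard's assignment \cite{H70}, Wilken and Weiermann \cite{WW12} classified the derivation lengths of its $\lam$-formulation and of its fragments $\GT_n$. They conjectured that a syntactic termination ordering for $\GT$ which generalizes the recursive path ordering will have the Bachmann-Howard ordinal $\vt(\eI)$ as order type. The conjecture names no particular ordering. The standard candidate is the higher order recursive path ordering HORPO of Jouannaud and Rubio \cite{JR99,JR07}. It contains $\be$-reduction, is closed under contexts, orients the rules of $\GT$, and restricts to the recursive path ordering on first order terms. Its successor is the computability path ordering CPO of Blanqui, Jouannaud and Rubio \cite{BJR15}. Both were proved well-founded by Tait's computability method, which exhibits no ordinal, and we know of no earlier determination of the order type of either.

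In this article we prove the conjecture for HORPO, as part of the following classification (Theorem \ref{classthm}).
\[
\begin{array}{l|l|l}
\text{ordering}&\text{terms}&\text{order type}\\\hline
\text{HORPO}&\GT&\vt(\eI)\\
\text{type preserving HORPO, multiset status}&\GT_n,\ n\ge1&\vt(\Om_n(\om))\\
\text{core CPO}&\text{pure $\lam$-calculus}&\vt(\eI)\\
\text{core CPO}&\GT&\vt(\eII)
\end{array}
\]
Here $\Om_1(\om)=\Om^\om$, $\Om_2(\om)=\Om^{\Om^\om}$, and so on. The precedence is arbitrary, except that in the last line every symbol must have finitely many predecessors. The lower bound in the first line holds for every ordering that treats recursors as a path ordering does and gives some ground type term infinite rank (Corollary \ref{mincor}). So the conjectured ordinal is the least possible one. The last two lines show that it is not the only possible one. In CPO application is itself a transfinite recursor, and a single constant can lie above all $\lam$-terms built from smaller constants.

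That transfinite iteration in finite types leads to the Bachmann-Howard ordinal is a classical theme, see Feferman \cite{F70}, Aczel \cite{A72}, Howard \cite{H72}, and also Danner \cite{D99}. Those works concern functionals on ordinals or on ordinal trees. Our task is to show that the syntactic comparisons of a path ordering perform exactly this much iteration. For the lower bounds we let terms realize Gentzen's jump \cite{G43}, with ranks of terms in the role of ordinals. For the upper bounds we interpret terms by monotone functionals, as in Gandy \cite{G80} and van de Pol \cite{P96}. The interpretation of a symbol is a semantic form of the computability closure of \cite{BJO02}.

To estimate these functionals we combine Tait's infinitely long terms \cite{T65} with Buchholz's operator control \cite{B92}. Infinitary methods have been applied to other invariants of $\GT$, all bounded in terms of $\eps_0$: to derivation lengths by Beckmann and Weiermann \cite{BW00}, and recently to the heights of dialogue trees by Xiao and Sun \cite{XS26}.

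\subsection*{Preliminary Remarks}
We work with monomorphic terms over the single base type of $\GT$ and with strict precedences. The extensions of CPO by inductive types and by small symbols are not treated. Apart from Corollary \ref{idcor}, the proofs presuppose only ordinal arithmetic and the existence of long normal forms in the simply typed $\lam$-calculus.

Section \ref{termsec} defines the orderings and Section \ref{ordsec} provides the ordinal theoretic tools. Section \ref{assignsec} contains the assignment and the upper bounds. Section \ref{lowsec}, which needs only Subsection \ref{thetasub} of these tools, contains the lower bounds. The classification follows in Section \ref{classsec}. The proofs concerning infinitary derivations are collected in the appendix.

\section{Typed $\lam$-Calculus and Path Orderings}\label{termsec}

\subsection{Types and Levels}
Types are generated from $0$ by $\to$. Every type has the form $\si=\si_1\to\dots\to\si_k\to0$. We call the $\si_i$ its \emph{argument types} and set $\ari(\si):=k$ and $\lv(\si):=\max_i(\lv(\si_i)+1)$, with $\lv(0)=0$. The number of symbols in $\si$ is $\sz(\si)$.

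We write $\si\ge\tau$ if the list of argument types of $\tau$ is a subsequence of that of $\si$. This is the type ordering suggested in \cite[Section 2]{BJR15}, for one base type. If $\si>\tau$, then $\ari(\si)>\ari(\tau)$ and $\sz(\si)>\sz(\tau)$.

\subsection{Signatures and Terms}
A \emph{signature} is a set of symbols $f:\si_1\times\dots\times\si_k\to\tau$. We call $\tau$ the \emph{output type} and $\si_1\to\dots\to\si_k\to\tau$ the \emph{full type} of $f$. We always assume that only finitely many symbols have any given output type. Terms are the well-typed expressions $x$, $f(\vec s)$, $st$ and $\lam x.t$, taken modulo $\al$-equivalence. The type of $t$ is $\tp(t)$.

The signature of $\GT$ consists of $\N$, $\Suc$ and the recursors $\R_\tau:0\times(0\to\tau\to\tau)\times\tau\to\tau$, with the rules
\[\R_\tau(\N,a,b)\rhd b,\qquad \R_\tau(\Suc(t),a,b)\rhd a\,t\,\R_\tau(t,a,b).\]
The fragment $\GT_n$ has only the $\R_\tau$ with $\lv(\tau)\le n$. Its terms may have arbitrary types.

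\subsection{The Orderings}
Fix a well-founded strict partial order $>_F$ on the symbols, the \emph{precedence}, and for each symbol a \emph{status}, multiset or lexicographic. Constants have multiset status.

For a relation $\succ$ let $\succeq$ be its reflexive closure. The multiset extension $\succ_\mul$ is the transitive closure of the operation that replaces one element $s$ by finitely many $t$ with $s\succ t$. We write $\vec s\succ_\lex\vec t$ if there is $j$ with $s_j\succ t_j$ and $s_i=t_i$ for $i<j$. By $\succ_f$ we mean the extension given by the status of $f$.

\begin{defi}[\cite{JR07}, see also {\cite[Section 6]{BJR06}}]
HORPO is the least relation $\succ$ such that $s\succ t$ whenever $\tp(s)\ge\tp(t)$ and one of the following holds. In (H1)--(H5) we have $s=f(\vec s)$, and \emph{$s$ covers $u$} means that $s\succ u$ or $s_i\succeq u$ for some $i$.
\begin{enumerate}[(H1)]
\item $s_i\succeq t$ for some $i$.
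\item $t=g(\vec t)$, $f>_Fg$, and $s$ covers every $t_j$.
\item $t=f(\vec t)$, $\vec s\succ_f\vec t$, and for lexicographic status $s$ covers every $t_j$.
\item $t=t_1\cdots t_\ell$ with $\ell\ge2$, and $s$ covers every $t_j$.
\item $t=\lam y.v$, $y\notin\FV(v)$, and $s\succ v$.
\item $s=s_1s_2$, and $s_1\succeq t$ or $s_2\succeq t$.
\item $s=s_1s_2$, $t=t_1\cdots t_\ell$ with $\ell\ge2$, and $\{s_1,s_2\}\succ_\mul\{t_1,\dots,t_\ell\}$.
\item $s=(\lam x.u)v$ and $u\{x:=v\}\succeq t$.
\item $s=\lam x.u$, $t=\lam x.v$, and $u\succ v$.
\item $s=\lam x.u$, $x\notin\FV(t)$, and $u\succeq t$.
\item $s=\lam x.ux$, $x\notin\FV(u)$, and $u\succeq t$.
\end{enumerate}
The \emph{type preserving} ordering $\HE$ is defined likewise, but requires $\tp(s)=\tp(t)$ in every comparison, as in \cite{JR99}. It is contained in HORPO.
\end{defi}

\begin{defi}[\cite{BJR15}]
Core CPO, from now on simply CPO, is the least relation $\succ$ such that $s\succ t$ whenever $\tp(s)\ge\tp(t)$ and one of (H6), (H8)--(H11) or the following holds.
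\begin{enumerate}[(C1)]
\item $s=f(\vec s)$ and $s\succ^\emptyset t$.
\item $s=s_1s_2$ and $t=t_1t_2$. Either $s_1=t_1$ and $s_2\succ t_2$, or each $t_j$ satisfies $s_1\succ t_j$, $s_2\succeq t_j$ or $s\succ t_j$.
\item $s=s_1s_2$, $t=\lam y.v$, $y\notin\FV(v)$, and $s\succ v$.
\item $s=\lam x.u$, $t=\lam y.v$, $\tp(x)\ne\tp(y)$, $y\notin\FV(v)$, and $s\succ v$.
\end{enumerate}
For $s=f(\vec s)$ and a finite list $X$ of variables not free in $s$, the relation $s\succ^Xt$ is defined simultaneously. It has no type condition and holds if
\begin{itemize}
\item $t\in X$, or $s_i\succeq t$ for some $i$; or
\item $t=g(\vec t)$, $s\succ^Xt_j$ for all $j$, and either $f>_Fg$, or $g=f$ and $\vec s\succ_f\vec t$; or
\item $t=uv$, $s\succ^Xu$ and $s\succ^Xv$; or
\item $t=\lam y.v$ with $y$ fresh, and $s\succ^{X,y}v$.
\end{itemize}
\end{defi}

In \cite{BJR15} the rules for application and abstraction also carry the parameter $X$, and some of their premises have no type condition. As observed there, $X$ is always empty in those rules. The omitted type conditions follow from that of the conclusion, so the relation is the same.

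\subsection{Order Types}
For a well-founded relation $\succ$ let $\rk(s):=\sup\{\rk(t)+1\mid s\succ t\}$. Its \emph{order type} is $\sup_s(\rk(s)+1)$. Passing to the transitive closure changes neither. For the ordinals in our classification this is also the least order type of a well-ordering extending $\succ$: order the terms by rank and break ties by an enumeration. One has to consider partial orderings, for the following simple reason.

\begin{prop}
No well-founded strict order on the terms of $\GT$ that contains $\be$-reduction and is closed under contexts is total on the closed terms of type $0\to0$.
\end{prop}
\begin{proof}
Let $K:=\lam x^0y^0.x$, $F:=\lam x.Kxx$ and $C[u]:=K(u\N)$. If $F>C[F]$, then $F>C[F]>C[C[F]]>\cdots$. So totality forces $C[F]>F$. For $v:=F\N$ we get $Kvv=C[F]v>Fv>Kvv$, a contradiction.
\end{proof}

\section{Ordinals and Ordinal Functionals}\label{ordsec}

\subsection{The Collapsing Function}\label{thetasub}
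Let $\Om$ be the first uncountable ordinal and $\eI<\eII$ the first two $\eps$-numbers above it. Set $\Om_0(\al):=\al$ and $\Om_{n+1}(\al):=\Om^{\Om_n(\al)}$. The natural sum is $\oplus$.

Every $\al\le\eII$ has a normal form $\Om^{\al_1}c_1+\dots+\Om^{\al_k}c_k$ with $\al_1>\dots>\al_k$ and $0<c_i<\Om$. Its \emph{maximal coefficient} is $\al^*:=\max\{\al_i^*,c_i\mid i\le k\}$, with $0^*=0$. The two circular cases are resolved by $\eI^*:=\eII^*:=1$. For a countable $\eps$-number $\ga$ the set
\[\HH(\ga):=\{\al<\eII\mid\al^*<\ga\}\]
is countable and contains $\Om$ and $\eI$. By normal form arithmetic it is closed under sums, products and $\al\mapsto\om^\al$.

\begin{defi}
For $\al\le\eII$ let $\vt(\al)$ be the least $\eps$-number $\kappa>\al^*$ such that $\vt(\be)<\kappa$ for all $\be<\al$ with $\be^*<\kappa$.
\end{defi}

All values are countable, and $\vt(0)=\eps_0$. Below $\eI$ this is the function of \cite{RW93}. Thus $\vt(\Om^\om)$ is the small Veblen ordinal and $\vt(\eI)=\sup_n\vt(\Om_n(1))$ is the Bachmann-Howard ordinal.

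\begin{lem}\label{thetalem}\mbox{}
\begin{enumerate}[(1)]
\item If $\al\ge\Om$, then $\vt(\al)$ is a limit of $\eps$-numbers.
\item If $\al_0<\al_1<\cdots$ has supremum $\al$, and $\al^*$ and all $\al_j^*$ are below $\eps_0$, then $\vt(\al)=\sup_j\vt(\al_j)$.
\item If $\xi=\de+\xi'$ and $\Om^\be c$ is the leading term of $\xi'>0$, then $\be^*\le\xi^*$ and $c\le\xi^*$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\zeta<\vt(\al)$, then $\zeta=\zeta^*<\vt(\zeta)<\vt(\al)$.

(2) The $\vt(\al_j)$ increase and lie below $\vt(\al)$. Their supremum $\kappa$ is an $\eps$-number. If $\be<\al$ and $\be^*<\kappa$, then $\be<\al_j$ and $\be^*<\vt(\al_j)$ for large $j$, whence $\vt(\be)<\kappa$. So $\vt(\al)\le\kappa$.

(3) The normal form of $\xi$ contains a term $\Om^\be(d+c)$.
\end{proof}

\subsection{Monotone Functionals}
Let $\M_0:=\Om$, and let $\M_{\si\to\tau}$ consist of the weakly monotone maps $\M_\si\to\M_\tau$, ordered pointwise. We write $A(x_1,\dots,x_k)$ for iterated, possibly partial, application. Countable suprema, $\oplus$ and $+1$ are taken pointwise, and $0$ denotes the zero functional of any type. We set $|A|:=A(0,\dots,0)\in\Om$.

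A functional is \emph{definable from} a set $\mathcal B$ of functionals if it is the value of a closed simply typed $\lam$-term with constants for the members of $\mathcal B$ and for $0$, successor, $\max$ and $\oplus$.

We need to compare functionals of different types. Let $\eta$ range over families with $\eta(\rho)\in\M_\rho$ for each type $\rho$. For $A\in\M_\si$ set
\[A\dg:=A(\eta(\si_1),\dots,\eta(\si_k))\in\Om,\]
where the $\si_i$ are the argument types of $\si$. For a list $\vec y$ of functionals let $\eta_{\vec y}(\rho)$ be the pointwise maximum of the $y_j$ of type $\rho$, or $0$ if there is none. The \emph{coercion} $c_{\si,\tau}:\M_\si\to\M_\tau$ is given by $c_{\si,\tau}(A)(\vec y):=A\langle\eta_{\vec y}\rangle$. It is definable from $\emptyset$.

\begin{lem}\label{coerlem}
Let $A\in\M_\si$ and $B\in\M_\tau$.
\begin{enumerate}[(1)]
\item If $A\dg\ge B\dg$ for all $\eta$, then $c_{\si,\tau}(A)\ge B$. In particular $c_{\si,\si}(A)\ge A$.
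\item If $\si\ge\tau$, then $c_{\tau,\si}(B)\dg=B\dg$ for all $\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) note that $B(\vec y)\le B\langle\eta_{\vec y}\rangle\le A\langle\eta_{\vec y}\rangle$. For (2) let $\vec y=(\eta(\si_1),\dots,\eta(\si_k))$. Then $\eta_{\vec y}$ agrees with $\eta$ on the argument types of $\si$, which include those of $\tau$.
\end{proof}

\subsection{Controlled Derivations}
A \emph{basic function} is a monotone $p:\Om^k\to\Om$, $k\ge0$, under which every countable $\eps$-number is closed. Examples are $0$, successor, $\max$, $\oplus$, $\xi\mapsto\om\xi$ and $\xi\mapsto\om^\xi$. From now on $\ga$ denotes a countable $\eps$-number, and $\ga[\xi]$ is the least $\eps$-number that is $\ge\ga$ and $>\xi$.

\begin{defi}
For $r\ge1$ and $0<\al\in\HH(\ga)$ we define $\vdash^\al_{r,\ga}A$ by recursion on the \emph{depth} $\al$. Let $\vec x$ be the full list of arguments of the functional $A$. The relation holds if $A$ is given by one of the following equations.
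\[
\begin{array}{ll}
(\mathrm{Op})&A(\vec x)=p(A_1(\vec x),\dots,A_k(\vec x)),\quad p\text{ basic},\\[1mm]
(\mathrm{Var})&A(\vec x)=x_i(A_1(\vec x),\dots,A_k(\vec x)),\quad k\ge0,\\[1mm]
(\mathrm{Cut})&A(\vec x)=B(\vec x,A_1(\vec x),\dots,A_k(\vec x)),\quad\text{all $A_j(\vec x)$ of type level $<r$},\\[1mm]
(\mathrm{Sup})&A(\vec x)=\sup_{j<\om}A_j(\vec x),\\[1mm]
(\Om)&A(\vec x)=\sup_{\xi\le B(\vec x)}A_\xi(\vec x).
\end{array}
\]
Each premise $B$, $A_j$ must satisfy $\vdash^{\al'}_{r,\ga}$ for some $\al'<\al$. In $(\Om)$ there is a premise $A_\xi$ for every $\xi<\Om$, and it must satisfy $\vdash^{\al'}_{r,\ga[\xi]}$ for some $\al'<\al$. In (Var) and (Cut) the $A_j$ may have further arguments, so that $A_j(\vec x)$ is a functional.

Let $\D_r(\Lambda)$ be the set of all $A$ with $\vdash^\al_{r,\eps_0}A$ for some $\al<\Lambda$.
\end{defi}

A straightforward induction on $\al$ shows that $\vdash^\al_{r,\ga}A$ is preserved if $r$ or $\ga$ is increased, or if $\al$ is increased within $\HH(\ga)$. It is also preserved if arguments of $A$ are permuted or identified, or if dummy arguments are added. We use these facts tacitly.

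\begin{prop}\label{derprop}\mbox{}
\begin{enumerate}[(1)]
\item Let $A(\vec x)=B(\vec x,A_1(\vec x),\dots,A_k(\vec x))$ with all $A_j(\vec x)$ of type level $\le r$. If $\vdash^\al_{r,\ga}B$ and $\vdash^\de_{r,\ga}A_j$ for all $j$, then $\vdash^{\de+\al}_{r,\ga}A$.
\item If $\vdash^\al_{r+1,\ga}A$, then $\vdash^{\om^\al}_{r,\ga}A$.
\item If $\vdash^\al_{1,\ga}A$, then $|A|\le\vt(\Om\al+\ga)$.
\item Let $\Lambda$ be infinite and closed under addition. Every functional definable from members of $\D_r(\Lambda)$ of type level $\le r+1$ belongs to $\D_r(\Lambda)$.
\end{enumerate}
\end{prop}
\begin{proof}See the appendix.\end{proof}

\begin{cor}\label{dercor}\mbox{}
\begin{enumerate}[(1)]
\item For $\Lambda\in\{\eI,\eII\}$ the class $\D(\Lambda):=\D_r(\Lambda)$ does not depend on $r$. It is closed under definability, and $|A|<\vt(\Lambda)$ for all its members.
\item If $n\ge1$ and $A\in\D_{n+1}(\Om\om)$, then $|A|<\vt(\Om_n(\om))$.
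\end{enumerate}
\end{cor}
\begin{proof}
Independence of $r$ and closure follow from parts (2) and (4) of the proposition. For $j\ge1$ we have $\Om\cdot\Om_j(\om)=\Om_j(\om)$, hence $\om^{\Om_j(\om)}=\Om_{j+1}(\om)$. Also $\om^{\Om\om}=\Om_1(\om)$. So $n$ uses of part (2) give $\D_{n+1}(\Om\om)\subseteq\D_1(\Om_n(\om))$.

Now let $\Lambda$ be $\eI$, $\eII$ or $\Om_n(\om)$, and let $\vdash^\al_{1,\eps_0}A$ with $\al<\Lambda$. Then $\Om\al+\eps_0<\Lambda$ and $(\Om\al+\eps_0)^*=\vt(0)<\vt(\Lambda)$. By part (3), $|A|\le\vt(\Om\al+\eps_0)<\vt(\Lambda)$.
\end{proof}

\section{Assignment of Ordinal Functionals to Terms}\label{assignsec}

\subsection{The Assignment}
We regard application of a function of type $\rho=\si\to\tau$ as a symbol $@_\rho:\rho\times\si\to\tau$ with lexicographic status. The symbols of the signature and the $@_\rho$ are called \emph{heads}. To each head we attach a set of lower heads. We put
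\[\Low(@_\rho):=\{@_{\rho'}\mid\sz(\rho')<\sz(\rho)\}.\]
For a symbol $f$ of the signature the set depends on the ordering under consideration.
\begin{itemize}
\item For HORPO, $\Low(f)$ consists of the $g<_Ff$ whose output type is $\le$ that of $f$, and the $@_\rho$ with $\sz(\rho)$ at most the size of the full type of $f$. This set is finite.
\item For CPO, $\Low(f)$ consists of all $g<_Ff$ and all $@_\rho$.
\end{itemize}
In both cases the relation $g\in\Low(f)$ is well-founded.

For $a\in\M_\si$ let $\|a\|:=\om\cdot|a|+\ari(\si)$. The \emph{measure} of an argument list of the head $f$ is the tuple
\[
m_f(\vec a):=\begin{cases}(\|a_1\|,\dots,\|a_k\|)&\text{for lexicographic status},\\
(\om^{\|a_1\|}\oplus\dots\oplus\om^{\|a_k\|})&\text{for multiset status}.\end{cases}
\]
It is a $d$-tuple of countable ordinals, where $d=k$ or $d=1$. On tuples, $\le$ denotes the componentwise order and $<_\lex$ the lexicographic well-ordering.

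\begin{defi}\label{assigndef}
Let $f:\vec\si\to\tau$ be a head of full type $\varphi$, and let $\sem g$ be defined for $g\in\Low(f)$. A \emph{template for $f$} is a functional definable from these $\sem g$. Let $C_f$ be the supremum of the countably many templates of type $\vec\si\to\varphi\to\tau$. By recursion along $<_\lex$ define, for $d$-tuples $\mu$,
\begin{align*}
h_\mu(\vec c)&:=\sup\{G_\xi(\vec c)\mid\xi\le m_f(\vec c),\ \xi<_\lex\mu\},\\
G_\mu(\vec a)&:=C_f(\vec a,h_\mu),
\end{align*}
and put
\[\sem f(\vec a):=\sup\{G_\xi(\vec a)\mid\xi\le m_f(\vec a)\}.\]
For a valuation $\nu$ of the variables let $\sem x\nu:=\nu(x)$ and $\sem{f(\vec s)}\nu:=\sem f(\sem{\vec s}\,\nu)$ for every head $f$. Finally $\sem{\lam x.u}\nu$ is the map $a\mapsto\sem u\nu\{x:=a\}$.
\end{defi}

All suprema are countable and $m_f$ is monotone, so these objects are monotone functionals. As usual, $\sem{u\{x:=v\}}\nu=\sem{\lam x.u}\nu\,(\sem v\nu)$. If $\Phi$ is a template, then so is $\Phi+1$. Hence, for templates $\Phi$ of type $\vec\si\to\varphi\to\tau$,
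\begin{equation}\label{tempeq}
\sem f(\vec a)\ge\Phi(\vec a,h_{m_f(\vec a)})+1.
\end{equation}
In particular
\begin{equation}\label{appeq}
\sem{@_\rho}(F,a)\ge F(a)+1.
\end{equation}
Since $\xi\le m_f(\vec c)<_\lex\mu$ implies $\xi<_\lex\mu$, we also have
\begin{equation}\label{receq}
h_\mu(\vec c)=\sem f(\vec c)\quad\text{if }m_f(\vec c)<_\lex\mu.
\end{equation}

\subsection{The Main Theorem}
Write $s\sqsupset t$ if $\tp(s)\ge\tp(t)$ and
\[(\sem s\nu)\dg\ge(\sem t\nu)\dg\quad\text{for all $\nu$ and $\eta$},\]
with strict inequality whenever $\tp(s)=\tp(t)$. This relation is transitive, and $\sqsupseteq$ denotes its reflexive closure. Taking $\eta=0$ we see that $s\sqsupset t$ implies $\|\sem s\nu\|>\|\sem t\nu\|$. Consequently
\begin{equation}\label{measeq}
\vec s\sqsupset_f\vec t\quad\text{implies}\quad m_f(\sem{\vec t}\,\nu)<_\lex m_f(\sem{\vec s}\,\nu).
\end{equation}

Let $s=f(\vec s)$ for a head $f$, and let $X$ be a list of variables not free in $s$. We define $\Cl_X(s)$ as the set of terms $t$ for which there is a template $\Phi$ for $f$ such that, for all $\nu$,
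\[\sem t\nu\le\Phi(\vec a,h_{m_f(\vec a)},\nu(X)),\qquad\text{where }\vec a=\sem{\vec s}\,\nu.\]
No condition is imposed on the type of $t$. We write $\Cl(s)$ if $X$ is empty. Clearly $\Cl_X(s)$ grows with $X$.

\begin{lem}\label{cllem}
Let $s=f(\vec s)$ for a head $f$.
\begin{enumerate}[(a)]
\item If $t\in X$, or $s_i\sqsupseteq t$ for some $i$, then $t\in\Cl_X(s)$.
\item If $s=(\lam x.u)v$ and $u\{x:=v\}\sqsupseteq t$, then $t\in\Cl_X(s)$.
\item If $g\in\Low(f)$ and all $t_j\in\Cl_X(s)$, then $g(\vec t)\in\Cl_X(s)$.
\item If $\vec s\sqsupset_f\vec t$ and all $t_j\in\Cl_X(s)$, then $f(\vec t)\in\Cl_X(s)$.
\item If $y$ is not in $X$ or $\FV(s)$, and $v\in\Cl_{X,y}(s)$, then $\lam y.v\in\Cl_X(s)$.
\item If $t\in\Cl(s)$ and $\tp(s)\ge\tp(t)$, then $s\sqsupset t$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A member of $X$ is bounded by a projection. If $s_i\sqsupseteq t$, then $\sem t\nu$ is bounded by a coercion of $a_i$, by Lemma \ref{coerlem}(1).

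(b) Argue in the same way with $a_1(a_2)=\sem{u\{x:=v\}}\nu$ in place of $a_i$.

(c) Apply the monotone functional $\sem g$ to the templates bounding the $t_j$.

(d) By \eqref{measeq} and \eqref{receq} we have $\sem{f(\vec t)}\nu=h_{m_f(\vec a)}(\sem{\vec t}\,\nu)$. So we may apply the argument $h_{m_f(\vec a)}$ to the templates bounding the $t_j$.

(e) The same template serves, since $\vec a$ does not depend on $\nu(y)$.

(f) Let $c$ be the coercion from $\tp(t)$ to $\tp(s)$. Composing a template that bounds $t$ with $c$, we obtain $\sem s\nu\ge c(\sem t\nu)+1$ from \eqref{tempeq}. Now use Lemma \ref{coerlem}(2).
\end{proof}

\begin{thm}\label{mainthm}
Let $\succ$ be HORPO or CPO, with the corresponding assignment. If $s\succ t$, then $s\sqsupset t$. In particular $\succ$ is well-founded, and $\rk(t)\le\|\sem t\nu\|$ for every $\nu$.
\end{thm}
\begin{proof}
By induction on the derivation we show three statements together:
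\begin{itemize}
\item $s\succ t$ implies $s\sqsupset t$;
\item if $s$ is not an abstraction, $s\succ t$ implies $t\in\Cl(s)$;
\item $s\succ^Xt$ implies $t\in\Cl_X(s)$.
\end{itemize}
By part (f) of the lemma, the second statement yields the first when $s$ is not an abstraction.

\medskip\noindent\textbf{Case 1:} $s=f(\vec s)$ with $f$ in the signature. The clauses for $\succ^X$ correspond directly to (a), (c), (d) and (e), since for CPO all $@_\rho$ belong to $\Low(f)$. This settles (C1).

For HORPO, every term covered by $s$ lies in $\Cl(s)$, by the i.h.\ and (a). So (H1) follows from (a), (H2) from (c), and (H5) from (e). For (H3) we use (d). If the status is multiset, each $t_j$ satisfies $s_i\sqsupseteq t_j$ for some $i$ by transitivity, so that (a) applies to it. In (H4) the type of $t_1$ is $\le\tp(s)$ or $\le\tp(s_i)$ for some $i$. Hence all applications in $t_1\cdots t_\ell$ have heads in $\Low(f)$, and (c) applies.

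\medskip\noindent\textbf{Case 2:} $s=s_1s_2$ with $\tp(s_1)=\rho$. Rule (H6) follows from (a), (H8) from (b), and (C3) from (e).

In (H7) and (C2) all $t_j$ belong to $\Cl(s)$, by the i.h., transitivity of $\sqsupset$, and (a). The type of $t_1$ is $\le\rho$, $\le\tp(s_2)$ or $\le\tp(s)$. If it differs from $\rho$, it has smaller size, and (c) applies to all applications in $t$.

Suppose $\tp(t_1)=\rho$. We claim that $(s_1,s_2)\sqsupset_\lex(t_1,t_2)$. In (C2) the types leave only the possibilities $s_1\succ t_1$, or $s_1=t_1$ and $s_2\succ t_2$. In (H7) the term $t_1$ cannot stem from $s_2$. So either $s_1$ has been replaced and $s_1\sqsupset t_1$, or $t_1=s_1$ and $t_2$ has arisen by replacing $s_2$. This proves the claim. Now (d) gives $t_1t_2\in\Cl(s)$. The remaining applications in $t$ have smaller types and are handled by (c).

\medskip\noindent\textbf{Case 3:} $s=\lam x.u$. For $\nu':=\nu\{x:=\eta(\tp(x))\}$ we have
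\[(\sem s\nu)\dg=(\sem u\nu')\dg.\]
For (H9) apply this to both sides. The types of $s$ and $t$ agree exactly if those of $u$ and $v$ do. In (H10) it gives the weak inequality, which suffices because $\tp(s)>\tp(u)\ge\tp(t)$. In (C4) the types of $s$ and $t$ differ as well, and $(\sem t\nu)\dg=(\sem v\nu)\dg$ because $y\notin\FV(v)$. In (H11), where $s=\lam x.ux$, inequality \eqref{appeq} gives $(\sem s\nu)\dg>(\sem u\nu)\dg\ge(\sem t\nu)\dg$.
\end{proof}

\subsection{Bounds on the Assigned Functionals}

\begin{lem}\label{reclem}
Let $\Lambda\in\{\eI,\eII\}$. If $C_f\in\D(\Lambda)$, then $\sem f\in\D(\Lambda)$.
\end{lem}
\begin{proof}
Choose $r\ge\max\{1,\lv(\varphi)\}$ and $\de<\Lambda$ with $\vdash^\de_{r,\eps_0}C_f$, and let $\Delta:=\om^{\de+1}$. By (Op) and (Var), the zero functional and the components $m_1,\dots,m_d$ of $m_f$ have some finite depth $q$. For a tuple $\mu$ let $o(\mu):=\Om^{d-1}\mu_1+\dots+\mu_d$. We show by induction along $<_\lex$ that
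\[\vdash^{\Delta\cdot(o(\mu)+1)}_{r,\ga}G_\mu\qquad\text{whenever }\ga>\mu_1,\dots,\mu_d.\]
Let $G'_\xi:=G_\xi$ if $\xi<_\lex\mu$, and $G'_\xi:=0$ otherwise. Then
\[h_\mu(\vec c)=\sup_{\xi_1\le m_1(\vec c)}\cdots\sup_{\xi_d\le m_d(\vec c)}G'_\xi(\vec c).\]
The $\eps$-number $\ga':=\ga[\xi_1]\cdots[\xi_d]$ exceeds all $\xi_i$, so the i.h.\ yields $\vdash^{\Delta o(\mu)+q}_{r,\ga'}G'_\xi$. Using $(\Om)$ $d$ times we obtain $\vdash^{\Delta o(\mu)+q+d}_{r,\ga}h_\mu$. By Proposition \ref{derprop}(1), $G_\mu$ has depth
\[\Delta o(\mu)+q+d+\de<\Delta\cdot(o(\mu)+1).\]
This completes the induction. Another $d$ uses of $(\Om)$ give $\vdash^{\Delta\Om^d+q+d}_{r,\eps_0}\sem f$, and this depth is below $\Lambda$.
\end{proof}

\begin{thm}\label{upthm}\mbox{}
\begin{enumerate}[(1)]
\item For HORPO over any signature, and for CPO over the empty signature, every term has rank below $\vt(\eI)$.
\item If every symbol has finitely many predecessors in the precedence, then every term has CPO rank below $\vt(\eII)$.
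\end{enumerate}
\end{thm}
\begin{proof}
(1) Here all sets $\Low(f)$ are finite. We show $\sem f\in\D(\eI)$ by induction on $f$. The finitely many $\sem g$ with $g\in\Low(f)$ lie in one class $\D_r(\Delta)$, where $\Delta<\eI$ is an infinite power of $\om$ in $\HH(\eps_0)$ and $r$ exceeds their type levels. By Proposition \ref{derprop}(4) all templates for $f$ lie in $\D_r(\Delta)$. So (Sup) gives $\vdash^\Delta_{r,\eps_0}C_f$, and Lemma \ref{reclem} applies.

(2) By (1) all $\sem{@_\rho}$ lie in $\D(\eI)$. We show $\sem f\in\D(\eII)$ by induction on the precedence. Let $g_1,\dots,g_k$ be the predecessors of $f$. Choose $r$ above their type levels and $\de<\eII$ with $\vdash^\de_{r,\eps_0}\sem{g_j}$ for all $j$.

Every template for $f$ has the form $\Phi=\Psi(\sem{g_1},\dots,\sem{g_k})$ with $\Psi$ definable from the $\sem{@_\rho}$ alone. By Corollary \ref{dercor}(1) we have $\vdash^{\eI}_{r,\eps_0}\Psi$, however high the types in its definition are. Proposition \ref{derprop}(1) yields $\vdash^{\de+\eI}_{r,\eps_0}\Phi$. Since $\de$ and $r$ do not depend on $\Phi$, rule (Sup) gives $C_f\in\D(\eII)$, and Lemma \ref{reclem} applies.

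In both cases let $\Lambda$ be the ordinal concerned and $t$ a term. As a functional of its free variables, $\sem t$ is definable from the $\sem f$, and so belongs to $\D(\Lambda)$. For the zero valuation $\nu$ we obtain $|\sem t\nu|<\vt(\Lambda)$. As $\vt(\Lambda)$ is an $\eps$-number, Theorem \ref{mainthm} gives $\rk(t)\le\|\sem t\nu\|<\vt(\Lambda)$.
\end{proof}

\subsection{The Type Preserving Case}
Definition \ref{assigndef} treats every application as a recursion at its own type and therefore cannot respect type levels. For $\HE$ a cheaper assignment is available.

\begin{thm}\label{levelthm}
Let $n\ge1$. Suppose that every symbol has multiset status, an output type of level $\le n$, and arguments of level $\le n+1$. Then every term has $\HE$ rank below $\vt(\Om_n(\om))$.
\end{thm}
\begin{proof}
We redefine the assignment for this proof. Variables and abstractions are interpreted as before. Application of type $\si\to\tau$ is interpreted by
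\[\mathrm{app}(F,a):=(F(a)\oplus c_{\si,\tau}(a))+1.\]
Write $A\gg B$ if $A$ is strictly greater than $B$ at all arguments. The functional $\mathrm{app}$ preserves $\gg$ in each argument. Moreover $\mathrm{app}(F,a)\gg F(a)$, and $\mathrm{app}(F,a)\gg a$ if $\si=\tau$.

We interpret the symbols $f:\vec\si\to\tau$ by recursion on the precedence. Take variables $x_i$ of type $\si_i$ and $z$ of type $\tau$. Let $V$ be the finite set of terms of type $\tau$ of the form $y_1\cdots y_\ell$ with $\ell\ge1$, or $g(\vec y)$ with $g<_Ff$, where all $y_j$ are among $\vec x,z$. Put
\[P(\vec a,b):=\max_{v\in V}\,\sem v\{\vec x:=\vec a,\,z:=b\}+1,\]
and for $\mu<\Om$ and $j<\om$,
\[
B_{\mu,0}(\vec a):=\sup_{\xi<\mu}G_\xi(\vec a),\qquad
B_{\mu,j+1}(\vec a):=P(\vec a,B_{\mu,j}(\vec a)),\qquad
G_\mu(\vec a):=\sup_jB_{\mu,j}(\vec a).
\]
Let $a_i^\vee$ be the maximum of the $a_j$ with $\si_j=\si_i$. Identifying $m_f(\vec a)$ with its only entry, we set
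\[\sem f(\vec a):=\sup_{\mu\le m_f(\vec a)}G_\mu(\vec a^{\,\vee}).\]

\medskip\noindent\textbf{Claim 1.} If $s\succ t$, then $\sem s\nu\gg\sem t\nu$. If moreover $s=f(\vec s)$ and $\vec a=\sem{\vec s}\,\nu$, then $\sem t\nu\le b_j$ for some $j$, where $b_j:=B_{m_f(\vec a),j}(\vec a^{\,\vee})$.

\medskip
We use induction on the derivation. Since $z\in V$ we have $\sem s\nu\ge b_{j+1}\gg b_j$, so for $s=f(\vec s)$ the second statement implies the first.

By the i.h., the value of a term covered by $s$ is bounded by some $a_i^\vee$ or some $b_j$ of the same type. In (H1), (H2) and (H4) the definition of $P$ therefore gives $\sem t\nu\le b_{j+1}$ for large $j$. In (H3) let $\vec c=\sem{\vec t}\,\nu$. Each $c_i$ is bounded by some $a_j$ of the same type, so $\vec c^{\,\vee}\le\vec a^{\,\vee}$. Also $m_f(\vec c)<m_f(\vec a)$. Hence $\sem t\nu\le b_0$.

Rules (H5) and (H10) cannot occur, and in (H6) only $s_2\succeq t$ is possible. In (H7) let $s_1:\si\to\tau$ and $s_2:\si$. Every $t_j$ has one of these two types, and $t$ has type $\tau$. This forces $\ell=2$, with $t_1$ stemming from $s_1$ and $t_2$ from $s_2$. So (H6), (H7), (H8) and (H11) follow from the properties of $\mathrm{app}$. Rule (H9) is immediate.

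\medskip\noindent\textbf{Claim 2.} Every $\sem f$ belongs to $\D_{n+1}(\Om\om)$.

\medskip
We use induction on the precedence. All full types have level $\le n+2$. By the i.h.\ and Proposition \ref{derprop}(4) we have $\vdash^\de_{n+1,\eps_0}P$ for some $\de<\Om\om$. A side induction on $\mu$ shows
\[\vdash^{\de+\om(\mu+1)}_{n+1,\ga}G_\mu\qquad\text{for }\ga>\mu.\]
Indeed, by (Sup), or (Op) if $\mu=0$, the functional $B_{\mu,0}$ has depth $\de+\om\mu+1$. Since $\lv(\tau)\le n$, rule (Cut) gives depth $\de+\om\mu+1+j$ for $B_{\mu,j}$, and (Sup) gives the assertion.

By $(\Om)$ the functional $(\vec a,\vec c)\mapsto\sup_{\mu\le m_f(\vec a)}G_\mu(\vec c)$ has depth $\de+\Om<\Om\om$. Its type has level $\le n+2$, and $\sem f$ is definable from it. This proves Claim 2.

\medskip
By Proposition \ref{derprop}(4), every $\sem t$ lies in $\D_{n+1}(\Om\om)$ as a functional of its free variables. For the zero valuation, Claim 1 and Corollary \ref{dercor}(2) give $\rk(t)\le|\sem t\nu|<\vt(\Om_n(\om))$.
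\end{proof}

\section{Transfinite Iteration by Terms}\label{lowsec}

In this section $>$ is an arbitrary well-founded strict order on the terms over some signature. We use only comparisons between terms of equal type, and $\rk$ denotes the rank among the terms of type $0$.

\begin{defi}\label{iterdef}
The order $>$ \emph{iterates up to level $n$} if the following hold.
\begin{enumerate}[(I1)]
\item $(\lam x.u)v>u\{x:=v\}$, and $s>t$ implies $su>tu$.
\item There is a term $w$ of type $0$ with $\rk(w)\ge\om$. There is a term $x^+$ whose instances satisfy $t^+>t$ for all $t$ of type $0$.
\item For each $\tau$ of level $\le n$ there is a term $I_\tau(x,g,y)$ of type $\tau$, with $x:0$, $g:\tau\to\tau$ and $y:\tau$, whose instances satisfy
\[I_\tau(s,G,F)>F,\qquad I_\tau(s,G,F)>G\,I_\tau(t,G,F)\quad\text{if }s>t.\]
\end{enumerate}
\end{defi}

Assume from now on that $>$ iterates up to level $n$. The term $I_\tau(s,G,F)$ then behaves like the $\rk(s)$-fold iteration of $G$, in the following sense.

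\begin{lem}\label{iterlem}
Let $\lv(\tau)\le n$, and let $X_\xi$, for $\xi\le\zeta$, be upward closed sets of terms of type $\tau$. Suppose that $\bigcap_{\xi<\theta}X_\xi\subseteq X_\theta$ for limits $\theta\le\zeta$, that $F\in X_0$, and that $u\in X_\xi$ implies $Gu\in X_{\xi+1}$ for $\xi<\zeta$. Then $I_\tau(s,G,F)\in X_\zeta$ whenever $\rk(s)\ge\zeta$.
\end{lem}
\begin{proof}
By induction on $\xi\le\zeta$ we show $I_\tau(s,G,F)\in X_\xi$ for all $s$ with $\rk(s)\ge\xi$. The cases of $0$ and of limits are clear. If $\rk(s)\ge\xi+1$, there is $t<s$ with $\rk(t)\ge\xi$, and $I_\tau(s,G,F)>G\,I_\tau(t,G,F)\in X_{\xi+1}$.
\end{proof}

Define
\[\mathrm{add}(x,y):=I_0(y,\lam z.z^+,x),\qquad\exp(x):=I_0(x,\lam z.\mathrm{add}(z,z),x^+).\]
Applying the lemma to sets given by lower bounds on ranks, we obtain
\begin{equation}\label{expeq}
\rk(\mathrm{add}(s,t))\ge\rk(s)+\rk(t),\qquad\rk(\exp(t))\ge(\rk(t)+1)\cdot2^{\rk(t)}.
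\end{equation}

Let $\pi_1:=0\to0$ and $\pi_{k+1}:=0\to\pi_k\to\pi_k$, so that $\lv(\pi_k)=k$. Below, $\al,\be,\de$ range over ordinals less than $\eII$.

\begin{defi}
For a term $\Phi$ of type $\pi_k$ we write $\Phi\Vdash_k\al$ if $\Phi t\in Y_k(\be)$ for all $t$ of type $0$ and all $\be<\al$ with $\be^*\le\rk(t)$. Here
\begin{align*}
Y_1(\be)&:=\{v:0\mid\rk(v)>\vt(\be)\},\\
Y_{k+1}(\be)&:=\{\Psi:\pi_k\to\pi_k\mid\text{for all $\de$ and $F$, }F\Vdash_k\de\text{ implies }\Psi F\Vdash_k\de+\Om^\be\}.
\end{align*}
\end{defi}

By (I1) and induction on $k$, the sets $Y_k(\be)$ and $\{\Phi\mid\Phi\Vdash_k\al\}$ are upward closed. For fixed $\Phi$ the set of all $\al$ with $\Phi\Vdash_k\al$ contains $0$ and is closed downwards and under suprema. Let $o_k$ be the term $\lam\vec x.w$ of type $\pi_k$.

\begin{lem}\label{nextlem}
For $1\le k\le n+1$ there is a term $N_k$ such that $\Phi\Vdash_k\al$ implies $N_k\Phi\Vdash_k\al+1$.
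\end{lem}
\begin{proof}
We use induction on $k$. Put
\[N_1:=\lam Fx.\,I_0\big(w,\ \lam y.\exp(\mathrm{add}(y,Fy)),\ \mathrm{add}(x,w)\big).\]
Let $F\Vdash_1\al$, and let $t$ be of type $0$. Define $\kappa_0:=\max\{\rk(t),\om\}$ and
\[\kappa_{j+1}:=\max\big\{\kappa_j+1,\ 2^{\kappa_j},\ \sup\{\vt(\be)+1\mid\be<\al,\ \be^*\le\kappa_j\}\big\}.\]
Their supremum $\kappa$ exceeds $\om$ and satisfies $2^\kappa=\kappa$, so it is an $\eps$-number. By \eqref{expeq}, $\rk(u)\ge\kappa_j$ implies $\rk(\exp(\mathrm{add}(u,Fu)))\ge\kappa_{j+1}$. Lemma \ref{iterlem} with $\zeta=\om$, together with (I1), gives $\rk(N_1Ft)>\kappa$.

If $\be\le\al$ and $\be^*\le\rk(t)$, then $\kappa$ satisfies the conditions in the definition of $\vt(\be)$. Hence $\vt(\be)\le\kappa<\rk(N_1Ft)$, and $N_1F\Vdash_1\al+1$ follows.

For $k\le n$ put
\[N_{k+1}:=\lam\Phi xFy.\,I_{\pi_k}(y^+,\Phi y,N_kF)\,y.\]
Let $\Phi\Vdash_{k+1}\al$, $\be\le\al$, $F\Vdash_k\de$, and let $t$ be of type $0$. We have to show $N_{k+1}\Phi tF\Vdash_k\de+\Om^\be$. So let $u$ be of type $0$ and $\xi<\de+\Om^\be$ with $\xi^*\le\rk(u)$. For $K:=I_{\pi_k}(u^+,\Phi u,N_kF)$ we have $N_{k+1}\Phi tFu>Ku$. It therefore suffices to prove $K\Vdash_k\xi+1$, which gives $Ku\in Y_k(\xi)$.

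If $\xi\le\de$, this follows from $K>N_kF\Vdash_k\de+1$. Otherwise write $\xi=\de+\xi'$, and let $\Om^{\be'}c$ be the leading term of $\xi'$. Then $\be'<\be\le\al$, and Lemma \ref{thetalem}(3) gives $(\be')^*\le\rk(u)$ and $c\le\rk(u)$. Thus $\Phi u\in Y_{k+1}(\be')$. We apply Lemma \ref{iterlem} to the sets
\[X_\zeta:=\{v\mid v\Vdash_k\de+\Om^{\be'}\zeta\},\qquad\zeta\le\rk(u)+1.\]
It yields $K\Vdash_k\de+\Om^{\be'}(\rk(u)+1)$, and this ordinal is greater than $\xi$.
\end{proof}

\begin{lem}\label{desclem}
Let $\Phi\Vdash_{n+1}\al$ with $\al^*\le\om$. For $0\le j\le n$ there is a term $\Phi_j\Vdash_{n+1-j}\Om_j(\al)+1$, built from $\Phi$, $w$, the $o_k$ and the $N_k$ by application. Moreover $\rk(\Phi_nw)>\vt(\Om_n(\al))$.
\end{lem}
\begin{proof}
Let $\Phi_0:=N_{n+1}\Phi$. We have $\Om_j(\al)^*\le\om\le\rk(w)$, hence $\Phi_jw\in Y_{n+1-j}(\Om_j(\al))$. For $j=n$ this is the last assertion. For $j<n$ and $k=n-j$ we have $o_k\Vdash_k0$, so $\Phi_jwo_k\Vdash_k\Om_{j+1}(\al)$. We put $\Phi_{j+1}:=N_k(\Phi_jwo_k)$.
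\end{proof}

\begin{thm}\label{lowthm}
If $>$ iterates up to level $n\ge1$, then its order type is at least $\vt(\Om_n(\om))$. If it iterates up to every level, then its order type is at least $\vt(\eI)$.
\end{thm}
\begin{proof}
Applying $N_{n+1}$ $j$ times to $o_{n+1}$ gives a term $\Phi\Vdash_{n+1}j$. By Lemma \ref{desclem} there is a term of rank greater than $\vt(\Om_n(j))$, for every $j<\om$. Both assertions now follow from Lemma \ref{thetalem}(2).
\end{proof}

\section{Order Type Classification}\label{classsec}

\begin{thm}\label{classthm}\mbox{}
\begin{enumerate}[(1)]
\item On $\GT$, or over any larger signature, HORPO and $\HE$ have order type $\vt(\eI)$, for every precedence and every choice of statuses.
\item For $n\ge1$, the ordering $\HE$ with multiset status has order type $\vt(\Om_n(\om))$ on $\GT_n$, for every precedence.
\item On the pure simply typed $\lam$-calculus, CPO has order type $\vt(\eI)$.
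\item On $\GT$, or over any larger signature, CPO has order type $\vt(\eII)$, for every choice of statuses and every precedence in which each symbol has finitely many predecessors.
\end{enumerate}
\end{thm}
\begin{proof}
The upper bounds are Theorems \ref{upthm} and \ref{levelthm}. For the lower bounds let $>$ be the transitive closure of the relation $\succ$ in question. Condition (I1) holds by (H8) together with (H7) or (C2).

\medskip\noindent\textbf{Ad (1) and (2).} It suffices to consider $\HE$. Put $t^+:=\Suc(t)$ and
\[I_\tau(s,G,F):=\R_\tau(s,\lam x.G,F),\qquad x\text{ fresh}.\]
By (H1) we have $t^+\succ t$ and $\R_\tau(s,a,b)\succ b$. If $s\succ t$, then $\R_\tau(s,a,b)\succ\R_\tau(t,a,b)$ by (H3), for either status. Then (H4) gives
\[\R_\tau(s,a,b)\succ a\,t\,\R_\tau(t,a,b).\]
If only $s>t$, we first descend by (H3) to an $s'$ with $s'\succ t$. For $a=\lam x.G$ one further $\be$-step yields (I3).

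Finally let $a:=\lam x^0y^0.y$ and $w:=\R_0(\N,a,\N)$. Put $u_0:=\N$ and $u_{j+1}:=a\,\N\,u_j$. Then $w\succ u_j$ for all $j$ by (H1) and (H4), and $u_{j+1}\succ u_j$ by (H6). So $w$ has infinite rank. Hence $>$ iterates up to level $n$ on $\GT_n$, and up to every level on $\GT$. Theorem \ref{lowthm} applies.

\medskip\noindent\textbf{Ad (3).} In CPO we can iterate without any symbol. Put $t^+:=(\lam x.x)t$ and, with $x,y$ fresh,
\[I_\tau(s,G,F):=A_sF,\qquad\text{where }A_s:=\lam y^\tau.(\lam x^0.Gy)\,s.\]
By (H6) we have $t^+\succ t$ and $A_sF\succ F$. Let $s\succ t$. Then $A_s\succ A_t$ by (C2) and (H9), hence $A_sF\succ A_tF$ by (C2). A second use of (C2) gives
\[A_sF\succ A_t(A_tF),\]
and two $\be$-steps lead from $A_t(A_tF)$ to $G(A_tF)$. The case $s>t$ reduces to this one as before, so (I3) holds for all $\tau$.

Let $e$ be any term of type $0$, for instance a variable, and take $\tau=0$ and $G=\lam x.x$. Repeated use of (C2) shows that $w:=A_{e^+}e$ lies above all the terms $A_e(A_e(\cdots e))$. These form an ascending chain by (H6). Thus $w$ has infinite rank, and Theorem \ref{lowthm} applies.

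\medskip\noindent\textbf{Ad (4).} We use the terms constructed for (3), with $e:=\N$. Then $w$, the $o_k$ and the $N_k$ are closed and contain no symbol other than $\N$. Call such terms \emph{plain}. Fix $k$. For every $j\ge1$, Lemma \ref{desclem} with $n=k+j-1$ and $\Phi=N_{n+1}o_{n+1}\Vdash_{n+1}1$ provides a plain term $u\Vdash_k\Om_j(1)$. Consider
\[E_k:=\R_{\pi_k}(\N,\lam xy.y,o_k).\]
As $\N$ is an argument of $E_k$, an induction on $v$ shows $E_k\succ^Xv$ for every term $v$ built from $\N$ and the variables in $X$ by application and abstraction. So $E_k\succ u$ for every plain $u$ of type $\pi_k$. It follows that $E_k\Vdash_k\Om_j(1)$ for all $j$, that is,
\[E_k\Vdash_k\eI.\]
Hence $N_{n+1}E_{n+1}\Vdash_{n+1}\eI+1$ for every $n$. Lemma \ref{desclem} provides terms of rank greater than $\vt(\Om_n(\eI+1))$. By Lemma \ref{thetalem}(2) these ordinals have supremum $\vt(\eII)$.
\end{proof}

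The proof of the lower bound in (1) used very little about HORPO.

\begin{cor}\label{mincor}
Let $>$ be a well-founded strict order on the terms of $\GT$ that contains $\be$-reduction, is closed under contexts, and satisfies
\[\Suc(t)>t,\qquad\R_\tau(s,a,b)>b,\qquad\R_\tau(s,a,b)>a\,t\,\R_\tau(t,a,b)\ \text{ if }s>t.\]
If some term has infinite rank among the terms of type $0$, then the order type of $>$ is at least the Bachmann-Howard ordinal.
\end{cor}
\begin{proof}
With $I_\tau(s,G,F):=\R_\tau(s,\lam x.G,F)$ the order iterates up to every level.
\end{proof}

Termination of $\GT$ needs only induction up to $\eps_0$, see \cite{H70,WW12}. The path orderings that prove it are far stronger. We use the following known fact about the theory $\mathrm{ID}_1$ of non-iterated positive inductive definitions \cite{H72,BFPS81}: if $\mathrm{ID}_1$ proves that a number belongs to the accessible part of an arithmetical relation, then the rank of that number is below $\vt(\eI)$.

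\begin{cor}\label{idcor}
For any recursive choice of precedence and statuses, $\mathrm{ID}_1$ does not prove that all terms of $\GT$ are accessible for HORPO. Over the signature with just two constants $\mathsf c>_F\mathsf d$ of type $0$, it does not prove that $\mathsf c$ is accessible for CPO.
\end{cor}
\begin{proof}
If $\mathrm{ID}_1$ proved the first statement, it would prove the accessibility of a new element placed above all terms. By Theorem \ref{classthm}(1) that element has rank $\vt(\eI)$. For the second statement, $\mathsf c$ lies above all closed terms of type $0$ that contain no symbol other than $\mathsf d$. By the proof of Theorem \ref{classthm}(3) with $e:=\mathsf d$, their ranks are unbounded below $\vt(\eI)$.
\end{proof}

\appendix
\section{Proofs omitted in Section \ref{ordsec}}

\noindent\textbf{Proof of Proposition \ref{derprop}.}

\medskip\noindent\textbf{Ad (1).} We use induction on $\al$. Write the arguments of $B$ as $(\vec x,\vec z)$. A premise $E$ of the last rule has arguments $(\vec x,\vec z,\vec y)$, where $\vec y$ may be empty. Put
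\[E'(\vec x,\vec y):=E(\vec x,A_1(\vec x),\dots,A_k(\vec x),\vec y).\]
We permute the arguments of $E$ and add $\vec y$ to the $A_j$ as dummy arguments. For a premise $E_\xi$ of $(\Om)$ we also raise the control of the $A_j$ to $\ga[\xi]$. The i.h.\ then shows that $E'$ has a depth below $\de+\al$, with the same control as $E$.

Now $A$ arises from the $E'$ by the rule that gave $B$ from the $E$, unless this rule is (Var) with head $z_j$. In that case
\[A(\vec x)=A_j(\vec x,E'_1(\vec x),\dots,E'_\ell(\vec x)).\]
The $E'_i(\vec x)$ have the argument types of $z_j$, whose levels are below $r$. Since $\de<\de+\al$, this is an instance of (Cut).

\medskip\noindent\textbf{Ad (2).} We use induction on $\al$. Every rule other than (Cut) is applied again to the premises given by the i.h. The finitely many premises of a (Cut) have a common depth $\al'<\al$. By the i.h.\ they satisfy $\vdash^{\om^{\al'}}_{r,\ga}$. The substituted functionals have type level $\le r$, so part (1) gives depth $\om^{\al'}\cdot2<\om^\al$.

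\medskip\noindent\textbf{Ad (3).} Call $\vec x$ \emph{$\ga$-small} if its entries of type $0$ are below $\ga$ and its other entries are zero functionals. By induction on $\al$ we show that $\vdash^\al_{1,\ga}A$ implies
\[A(\vec x)\le\kappa:=\vt(\Om\al+\ga)\qquad\text{for all $\ga$-small }\vec x.\]
We have $\ga<\kappa$, and $\kappa$ is a limit of $\eps$-numbers by Lemma \ref{thetalem}(1). Let $\ga'<\kappa$ be an $\eps$-number and $\al'<\al$ with $\al'\in\HH(\ga')$. Then $\Om\al'+\ga'<\Om\al$ and $(\Om\al'+\ga')^*=\ga'<\kappa$, so $\vt(\Om\al'+\ga')<\kappa$. By the i.h., every premise whose control $\ga'$ is below $\kappa$ therefore takes values below $\kappa$ on $\ga'$-small arguments.

In (Var) the value is $0$ or an entry of $\vec x$ of type $0$. In (Op) it is below $\kappa$ because $\kappa$ is an $\eps$-number. In (Sup) it is at most $\kappa$. In (Cut) all $A_j(\vec x)$ are ordinals below $\kappa$. We choose an $\eps$-number $\ga'$ above them with $\ga\le\ga'<\kappa$, and raise the control of $B$ to $\ga'$. Its arguments are then $\ga'$-small, so $A(\vec x)<\kappa$. In $(\Om)$ we have $B(\vec x)<\kappa$. For every $\xi\le B(\vec x)$ it follows that $\ga[\xi]<\kappa$, hence $A_\xi(\vec x)<\kappa$. So $A(\vec x)\le\kappa$.

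\medskip\noindent\textbf{Ad (4).} The constants $0$, successor, $\max$ and $\oplus$ have finite depth and type level $\le1$, so we may count them among the given functionals. Bring the defining term into $\eta$-long $\be$-normal form $\lam\vec x.\,H\,Q_1\cdots Q_k$, where $H$ is a variable or a constant. We use induction on the number of occurrences of variables and constants in its body. By the i.h.\ the values of the terms $\lam\vec x.Q_j$ lie in $\D_r(\Lambda)$.

If $H$ is a variable, we apply (Var). If $H$ is a constant, its argument types have level $\le r$, and we apply part (1). In both cases the depth stays below $\Lambda$.\qed

\end{document}
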